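\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\cT}{\mathcal T_\ve}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ini}{{\mathrm{in}}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{frontmatter}
\title{Derivation of a nonlinear model for transient\\ ion transport in charged porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
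We homogenize the time-dependent Nernst--Planck--Poisson--Stokes system in a charged periodic medium whose pores are as wide as the Debye length. No linearization is made, and the number of ionic species is arbitrary. We prove global-in-time convergence for large, ill-prepared data without flow and with planar flow, and an error estimate of order $\ve$ for the fully coupled three-dimensional problem with well-prepared data, as long as the limit is smooth. The proof combines two-scale convergence and Minty's method with a pointwise change of unknowns that separates the double layers from the slow variables.
\end{abstract}

\begin{keyword}
Electrokinetics, Poisson--Nernst--Planck system, porous media, two-scale convergence, monotone operators, Onsager tensor.
\MSC[2020] 35B27, 35Q35, 76S05, 78A57.
\end{keyword}
\end{frontmatter}

\section{Introduction}

In clays, ion-exchange membranes and charged gels, the electric double layers fill a substantial part of the pores. The macroscopic transport coefficients therefore depend on the local composition of the electrolyte, which is itself being transported. A macroscopic model has to describe this feedback.

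Such models go back to the capillary theory of R.~Gross and J.~Osterle \cite{GO}. For general microstructures they were obtained by asymptotic expansions in \cite{Hol} and, in a form now widely used for clays, by C.~Moyne and M.~Murad \cite{MM02,MM06}. In their model a Poisson--Boltzmann equation is solved in the pore at every macroscopic point, and its solution determines coupled laws of Darcy, Ohm and Fick type. A related expansion of the time-dependent equations is given in \cite{SB}, assuming that the chemical potentials are constant in each pore. These derivations are formal.

The rigorous results fall into two groups. The first keeps the Debye length comparable to the pore size, but linearizes the stationary equations around an equilibrium, following \cite{OW,LC}. This was done by G.~Allaire, A.~Mikeli\'c and A.~Piatnitski \cite{AMP}, and extended to non-ideal electrolytes in \cite{ABDMP} and to random media in \cite{MP}. The second group treats the nonlinear evolution, but in scalings for which the limit concentrations are constant in each pore \cite{RMK,BGN,Bh}. For example, \cite{BGN} takes a permittivity $\ve^\alpha$ and an electric mobility $\ve^\gamma$ with $\alpha\le\gamma$, whereas the regime of \cite{AMP} is $\alpha=2$, $\gamma=0$. We know of no rigorous derivation of the nonlinear evolution model in this regime.

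We give such a derivation for any number of species, with arbitrary nonzero valences and arbitrary positive diffusivities. Theorem \ref{th:1} concerns weak solutions with large data, which may contain vacuum and need not be near a local equilibrium. It is unconditional for the Poisson--Nernst--Planck system in two and three dimensions and for the system with flow in two dimensions. For general three-dimensional flows it needs an integrability condition that we can verify only in special cases. Theorem \ref{th:2} does not need that condition. It gives the rate $\ve$ for well-prepared data on the whole lifespan of a smooth positive macroscopic solution.

The main difficulty is a lack of compactness. The concentrations and the potential oscillate with amplitude of order one, their gradients are of order $1/\ve$, and the dissipation degenerates where ions are depleted. We use the strategy of C.~Jerez-Hanckes, I.~Mart\'inez \'Avila, I.~Pettersson and V.~Rybalko \cite{JMPR}, who met a lack of compactness in bundles of axons. They change unknowns to expose a monotone operator, and insert oscillating test functions into Minty's inequality \cite{Minty} (see also \cite{Al92}). This yields both the limit equation and strong convergence. The new ingredient here is the change of unknowns, a penalized Donnan equilibrium imposed at every point. It splits the potential into a bounded part, which solves a monotone equation, and a slow part, which is controlled by the dissipation. The estimate of the slow part adapts an identity known from quasineutral limits \cite{GLMS}. For the error estimate we combine it with the relative entropy method \cite{Daf}.

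\section{Microscopic model}
\subsection{Problem setup}

Let $d\in\{2,3\}$, $\Omega=\R^d/\Z^d$ and $Q=(0,T)\times\Omega$. Let $\cO\subsetneq\R^d$ be a connected, open, $\Z^d$-periodic set with smooth boundary. The fluid part of the cell is $Y_f=\cO/\Z^d$, and $\Gamma=\partial Y_f$. For $1/\ve\in\mathbb N$, the pore space is $\Omega_\ve=\ve\cO/\Z^d$, with boundary $\Gamma_\ve$ and exterior normal $\nu$. We put $Q_\ve=(0,T)\times\Omega_\ve$.

The electrolyte has $N$ species with valences $z_j\ne0$ and diffusivities $D_j>0$. In the scaling of \cite{AMP}, the concentrations $c=(c_1,\dots,c_N)$, the potential $\phi$ and the velocity $u$ satisfy
\begin{equation}\label{micro}
\begin{aligned}
&\partial_tc_j+\dv J_j=0,\quad J_j=c_ju-D_j\big(\nabla c_j+z_jc_j(\nabla\phi-E)\big)&&\text{in }Q_\ve,\\
&-\ve^2\Delta\phi=\rho:=z\cdot c&&\text{in }Q_\ve,\\
&-\ve^2\Delta u+\nabla P=f+\rho(E-\nabla\phi),\quad\dv u=0&&\text{in }Q_\ve,\\
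&J_j\cdot\nu=0,\quad\ve\partial_\nu\phi=\sigma(x/\ve),\quad u=0&&\text{on }\Gamma_\ve,
\end{aligned}
\end{equation}
with $c(0)=c^\ve_\ini$ and $\int_{\Omega_\ve}\phi=0$. Here $\sigma$ is the wall charge, $E$ an applied field and $f$ a body force. The \emph{problem without flow} is obtained by setting $u=0$ and deleting the Stokes system. Everything below applies to it once the velocities, the pressures and their equations are removed.

We write $c^\ve,\phi^\ve,\dots$ when $\ve$ varies, and extend $c^\ve$, $u^\ve$, $J_j^\ve$ by zero to $\Omega$. Integrals with no domain shown, and the $L^q$-norms $\|\cdot\|_q$, are taken over $\Omega_\ve$. Constants $C$ do not depend on $\ve$. For $\zeta=\zeta(t,x,y)$ periodic in $y$, we put $[\zeta]_\ve=\zeta(t,x,x/\ve)$.

Let $g_j=2\nabla\sqrt{c_j}+z_j\sqrt{c_j}\,\nabla\phi$. The free energy, the dissipation and the power of the applied forces are
\begin{gather*}
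\cF=\sum_j\int(c_j\ln c_j-c_j+1)+\frac{\ve^2}2\|\nabla\phi\|_2^2,\qquad
\cD=\sum_jD_j\|g_j\|_2^2+\ve^2\|\nabla u\|_2^2,\\
\mathcal W=\sum_jD_jz_j\int\sqrt{c_j}\,g_j\cdot E+\int(f+\rho E)\cdot u .
\end{gather*}
We make the following assumptions.
\begin{itemize}
\item[(H1)] $\sigma\in C^\infty(\Gamma)$ and $\beta:=-|Y_f|^{-1}\int_\Gamma\sigma\neq0$. Reversing the signs of $z,\phi,\sigma,E$ if necessary, we take $\beta>0$.
\item[(H2)] $c^\ve_\ini\ge0$, $\int(z\cdot c^\ve_\ini-\beta)=0$, $\cF(0)\le C$, and $c^\ve_\ini\wto\bar c_\ini$ in $L^1(\Omega)$.
\item[(H3)] $E,f\in L^\infty(Q)^d$.
\end{itemize}

\begin{definition}
A weak solution of \eqref{micro} consists of $c\ge0$, weakly continuous in time with values in $L^1(\Omega_\ve)$, $\phi\in L^\infty(0,T;H^1)$ and $u\in L^2(0,T;H^1_0)$, with $\sqrt{c_j}\in L^2(0,T;H^1)$ and $g_j\in L^2(Q_\ve)$. The equations and the initial and boundary conditions hold in the usual weak sense, and
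\begin{equation}\label{energy}
\cF(t)+\int_0^t\cD\,d\tau\le\cF(0)+\int_0^t\mathcal W\,d\tau\quad\text{for a.e. }t.
\end{equation}
\end{definition}

Fix a smooth solution $\chi$ of $-\Delta\chi=\beta$ in $Y_f$, $\partial_\nu\chi=\sigma$ on $\Gamma$, and put $\chi_\ve=[\chi]_\ve$. Then $\varphi=\phi-\chi_\ve$ satisfies
\begin{equation}\label{poisson}
\ve^2\int\nabla\varphi\cdot\nabla w=\int(\rho-\beta)w .
\end{equation}
For a.e.\ $t$ we have $c\in L^3\cap W^{1,3/2}$ and hence $\varphi\in H^2$, so every $w\in W^{1,3/2}(\Omega_\ve)$ is admissible. For solenoidal $v\in H^1_0(\Omega_\ve)^d$ the Stokes system reads
\begin{equation}\label{stokes}
\ve^2\int\nabla u:\nabla v=\int\Big(f-\sum_j\sqrt{c_j}\,(g_j-z_j\sqrt{c_j}\,E)\Big)\cdot v .
\end{equation}

\subsection{Main result}

The effective model has unknowns $n=(n_1,\dots,n_N)$, a potential $\Phi$ and a pressure $p$. The vector $n$ takes values in
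\[
\cN=\{n\in[0,\infty)^N:\ z\cdot n=\beta\},
\]
and the equations in $Q$ are
\begin{equation}\label{macro}
\begin{aligned}
&\partial_t\bar C_j(n)+\dv\bar J_j=0,\qquad\dv\bar u=0,\\
&\bar J_j=-\sqrt{n_j}\,(\M(n)\xi)_j,\qquad\bar u=-(\M(n)\xi)_0,\\
&\xi_0=\nabla p-f,\qquad\xi_j=2\nabla\sqrt{n_j}+z_j\sqrt{n_j}\,(\nabla\Phi-E).
\end{aligned}
\end{equation}
The coefficients come from two cell problems. For $n\in\cN$, let $\Psi(\cdot\,;n)$ solve the Poisson--Boltzmann equation
\begin{equation}\label{PB}
-\Delta\Psi=\sum_jz_jn_je^{-z_j\Psi}\ \text{ in }Y_f,\qquad\partial_\nu\Psi=\sigma\ \text{ on }\Gamma,
\end{equation}
and put $m_j=e^{-z_j\Psi}$ and $\bar C_j(n)=n_j\int_{Y_f}m_j\,dy$. For $\xi\in(\R^d)^{N+1}$, let $(U,\pi,w_1,\dots,w_N)$ solve in $Y_f$
\begin{equation}\label{cell}
\begin{aligned}
&-\Delta U+\nabla\pi=-\xi_0-\sum_j\sqrt{n_j}\,m_j(\xi_j+\nabla w_j),\qquad\dv U=0,\\
&\dv X_j=0,\qquad X_j:=m_j\big(\sqrt{n_j}\,U-D_j(\xi_j+\nabla w_j)\big),
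\end{aligned}
\end{equation}
with $U=0$ and $X_j\cdot\nu=0$ on $\Gamma$. Then
\[
\M(n)\xi=-\int_{Y_f}(U,X_1,\dots,X_N)\,dy .
\]
By Lemma \ref{lm:cell}, both problems are well posed and $\M(n)$ is symmetric and positive definite.

Two-scale limits are expressed through the unfolding operator
\[
\cT w(x,y)=w(\ve\lfloor x/\ve\rfloor+\ve y),
\]
whose properties are recalled in the Appendix. The first theorem uses the condition
\begin{equation}\label{T}
\lim_{M\to\infty}\limsup_{\ve\to0}\iint_{Q_\ve\cap\{|c^\ve|>M\}}|c^\ve|\,|u^\ve|\,dx\,dt=0 .\tag{T}
\end{equation}

\begin{theorem}\label{th:1}
Let (H1)--(H3) hold, and let $(c^\ve,\phi^\ve,u^\ve)$ be any weak solutions of \eqref{micro}. Condition \eqref{T} holds in each of the following cases:
\begin{itemize}
\item[(a)] the problem without flow, for $d=2,3$;
\item[(b)] $d=2$;
\item[(c)] $d=3$, and $c^\ve$ is $\ve$-periodic in $x_3$;
\item[(d)] $d=3$, and all $z_j$ have the same sign.
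\end{itemize}
Whenever \eqref{T} holds, there are a subsequence and a distributional solution $(n,\Phi,p)$ of \eqref{macro} with
\[
\sqrt{n_j},\,\Phi\in L^2(0,T;H^1(\Omega)),\quad\sqrt{n_j}\,\nabla\Phi\in L^2(Q),\quad p\in L^1(0,T;W^{1,1}(\Omega)),
\]
such that, with $\Psi=\Psi(y;n(t,x))$:
\begin{itemize}
\item[(i)] $\cT c_j^\ve\to n_je^{-z_j\Psi}$ strongly in $L^1(Q\times Y_f)$;
\item[(ii)] $\cT\phi^\ve\wto\Phi+\Psi$ weakly in $L^1(Q\times Y_f)$;
\item[(iii)] $u^\ve\wto\bar u$ in $L^2(Q)$ and $J_j^\ve\wto\bar J_j$ in $L^1(Q)$;
\item[(iv)] $c^\ve(t)\wto\bar c(t)$ in $L^1(\Omega)$ for every $t$, where $\bar c$ is a weakly continuous representative of $\bar C(n)$, and $\bar c(0)=\bar c_\ini$.
\end{itemize}
\end{theorem}

For the second theorem, let $E,f$ be smooth and let $(n^0,\Phi^0,p^0)$ be a smooth solution of \eqref{macro} on $[0,T]\times\Omega$ with all $n_j^0>0$. Such solutions exist for a short time by Lemma \ref{lm:local}. Put
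\[
c_j^0=n_j^0e^{-z_j\Psi(y;n^0)},\qquad\phi^0=\Phi^0+\Psi(y;n^0),
\]
and let $U(t,x,y)$ be the corresponding velocity in \eqref{cell}. We measure the error by
\[
\cR(t)=\sum_j\int\Big(c_j\ln\frac{c_j}{[c_j^0]_\ve}-c_j+[c_j^0]_\ve\Big)+\frac{\ve^2}2\big\|\nabla(\phi-[\phi^0]_\ve)\big\|_2^2 .
\]

\begin{theorem}\label{th:2}
Let $d\in\{2,3\}$ and let (H1)--(H3) hold. There is $\delta_0>0$ such that, if $\ve$ is small and $\cR(0)\le\delta_0\ve$, then every weak solution of \eqref{micro} satisfies
\[
\operatorname*{ess\,sup}_{0<t<T}\Big(\cR(t)+\|c-[c^0]_\ve\|_1^2\Big)+\|u-[U]_\ve\|_{L^2(Q_\ve)}^2\le C\big(\cR(0)+\ve^2\big).
\]
For the problem without flow, no smallness of $\cR(0)$ is needed.
\end{theorem}

\begin{remark}
If both signs of valence occur and all $n_j>0$, there is a unique $k$ with $\sum z_jn_je^{z_jk}=0$. The quantities $n_je^{z_jk}$ and $\Phi-k$ are then the virtual bulk concentrations and potential used in \cite{MM02,MM06}. For constant $n$, \eqref{cell} is the cell problem of the linearized theory \cite{AMP}, up to normalization.
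\end{remark}

\begin{remark}
Theorem \ref{th:1} covers ill-prepared data, such as $c^\ve_\ini=n_\ini(x)$ for any bounded $n_\ini:\Omega\to\cN$. Data with $\cR(0)=O(\ve^2)$ are obtained as follows. Choose a smooth $\vartheta(x,y)$ with $\vartheta=0$ and $\nu\cdot\nabla_y\vartheta=-\nu\cdot\nabla_x\phi^0(0)$ on $\Gamma$. Then $[\phi^0(0)+\ve\vartheta]_\ve$ satisfies the boundary condition exactly, and its charge density is $z\cdot[c^0(0)]_\ve+O(\ve)$. Absorb the $O(\ve)$ term into $c_1$.
\end{remark}

\begin{remark}
We do not know whether \eqref{T} holds for arbitrary data when $d=3$. Our estimates bound $c^\ve$ in $L^{5/3}$ and $u^\ve$ in $L^2$, which is not enough. Case (c) includes membranes with three-dimensional pores and macroscopically one- or two-dimensional data. We do not claim uniqueness of weak solutions of \eqref{macro}, and we do not treat $\beta=0$.
\end{remark}

\subsection{Well-posedness}

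Weak solutions are constructed in \cite{BFPR,FS} for other boundary conditions on $\phi$. We include a proof for \eqref{micro}. Our theorems apply to every weak solution, so uniqueness is not needed.

\begin{lemma}
Under (H1)--(H3), problem \eqref{micro} has a weak solution. If $c^\ve_\ini,E,f$ are $\ve$-periodic in $x_3$, it can be chosen with the same property.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\ve$. Let $R_\delta$ be the Neumann heat semigroup of $\Omega_\ve$ at time $\delta$. In the transport and Stokes equations replace $\phi$ by $\phi_\delta=\chi_\ve+R_\delta^2\varphi$, where $\varphi$ solves \eqref{poisson}, and replace the data by $R_\delta c_\ini$.

Take $\tilde c\ge0$ in $L^2(Q_\ve)$, with the same masses as $c_\ini$ at a.e.\ time. It determines a potential $\phi_\delta$, whose $C^1$-norm is bounded in terms of $\delta$ and the masses, and a velocity $u\in L^2(0,T;H^2)$. The linear transport equations with these drifts have a unique solution $c\ge0$, with the same masses. Since $\dv u=0$, its norm in $L^\infty(L^2)\cap L^2(H^1)$ is bounded independently of $\tilde c$. The Aubin--Lions lemma and Schauder's theorem give a fixed point. The argument can be restricted to functions that are $\ve$-periodic in $x_3$.

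Test the equations with $\ln(c_j+\tau)+z_j\phi_\delta$ and $u$, and let $\tau\downarrow0$. This gives \eqref{energy} as an equality, with $\phi_\delta$ in $g_j$ and with the electric energy replaced by
\[
\int(\rho-\beta)\chi_\ve+\frac{\ve^2}2\big(\|\nabla R_\delta\varphi\|_2^2+\|\nabla\chi_\ve\|_2^2\big).
\]
By Jensen's inequality and the contractivity of $R_\delta$, the upper limit of the initial energy as $\delta\to0$ is at most $\cF(0)$.

Next, $\sum|g_j|^2\ge4|\nabla\sqrt c|^2+2\nabla\rho\cdot\nabla\phi_\delta$, and
\[
\int\nabla\rho\cdot\nabla R_\delta^2\varphi=\ve^{-2}\|R_\delta(\rho-\beta)\|_2^2\ge0 .
\]
Hence $\|\sqrt c\|_{H^1}^2\le C(1+\cD)$. Since $\|c\|_{6/5}\le C\|\sqrt c\|_{H^1}^{1/2}$, we get $|\mathcal W|\le C(1+\cD)^{3/4}$. So the energy and $\int_0^T\cD$ are bounded uniformly in $\delta$.

It follows that $c$ is bounded in $L^2(W^{1,1})\cap L^2(L^{3/2})$ and $J_j$ in $L^{4/3}(L^1)$. Along a subsequence, $c$ converges strongly in $L^2(L^{6/5})$ and weakly in $L^1$ at every time. Then $\sqrt c$ and $\nabla\phi_\delta$ converge strongly in $L^2(Q_\ve)$, while $g_j$ and $\nabla u$ converge weakly. We can thus pass to the limit in the equations and in $\mathcal W$, and \eqref{energy} follows by lower semicontinuity.
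\end{proof}

\subsection{A priori estimates}

\begin{lemma}\label{lm:energy}
For small $\ve$, $\operatorname{ess\,sup}_t\cF+\int_0^T\cD\,dt\le C$.
\end{lemma}

\begin{proof}
The masses are conserved, hence bounded. Put $k_j=\ve z_j\sqrt{c_j}\,\nabla\varphi$ and take $w=\rho$ in \eqref{poisson}. Since $\nabla c_j=\sqrt{c_j}(g_j-z_j\sqrt{c_j}\nabla\phi)$,
\[
\|\rho-\beta\|_2^2=\sum_j\int k_j\cdot\big(\ve g_j-z_j\sqrt{c_j}\,[\nabla\chi]_\ve-k_j\big)\le C(1+\ve^2\cD).
\]
Together with $\|u\|_2\le C\ve\|\nabla u\|_2$, this gives $|\mathcal W|\le C(1+\ve\sqrt\cD)\sqrt\cD\le\cD/2+C$. Now use \eqref{energy}.
\end{proof}

We now introduce the change of unknowns. Let $K=\|\chi\|_\infty+1$ and
\[
\kappa(s)=\operatorname{sign}(s)\,\frac{\big((|s|-K)^+\big)^2}{K+1-|s|},\qquad|s|<K+1 .
\]
This function is $C^1$, nondecreasing and onto $\R$, and it vanishes on $[-K,K]$. It satisfies
\begin{equation}\label{kappa}
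|\kappa|\le\kappa'\le C\big(1_{\{|s|>K\}}+\kappa^2\big).
\end{equation}
For $b\in\R^N$ consider the equation
\begin{equation}\label{donnan}
\sum_jz_jb_j^2e^{z_js}+\kappa(s)=\beta .
\end{equation}
Its left-hand side is nondecreasing and onto $\R$, with derivative $I+\kappa'(s)$, where $I=\sum z_j^2b_j^2e^{z_js}$. Put $i_0=\frac\beta2\min|z_j|$. At a root with $I<i_0$ we have $\kappa'\ge\kappa>\beta/2$. Hence $I+\kappa'\ge C^{-1}(1+|b|^2)$ at every root. So the root $s=S(b)$ is unique, $S\in C^1$, and $|\nabla S(b)|\le C/(1+|b|)$. In particular, $S$ and the maps $b\mapsto b_je^{z_jS(b)/2}$ have bounded gradients.

For a weak solution we set
\begin{equation}\label{change}
\begin{gathered}
s=S\big((\sqrt{c_j}\,e^{z_j\chi_\ve/2})_j\big),\qquad\psi=\chi_\ve+s,\qquad\Phi=\phi-\psi,\\
a_j=\sqrt{c_j}\,e^{z_j\psi/2},\qquad n_j=a_j^2 .
\end{gathered}
\end{equation}
These functions belong to $H^1(\Omega_\ve)$ for a.e.\ $t$, except that $n_j$ is only in $W^{1,3/2}$. They satisfy $|\psi|\le C$ and
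\begin{equation}\label{rel}
c_j=n_je^{-z_j\psi},\quad z\cdot n=\beta-\kappa(s),\quad2\nabla a_j+z_ja_j\nabla\Phi=e^{z_j\psi/2}g_j .
\end{equation}
In particular $|a|^2$, $I=\sum z_j^2n_j$ and $|c|$ are comparable. On the \emph{depleted set} $A=\{I<i_0\}$ we have $\kappa'(s)\ge\kappa(s)>\beta/2$. The next lemma shows that $a$ and $\Phi$ are slow variables.

\begin{lemma}\label{lm:slow}
For a.e.\ $t$,
\begin{gather}
-\int\nabla\kappa(s)\cdot\nabla\Phi\ge\int\Big(\kappa'(s)|\nabla s|^2+\ve^{-2}\kappa(s)^2\Big),\label{sign}\\
\int\Big(|\nabla a|^2+I|\nabla\Phi|^2+\kappa'(s)|\nabla s|^2+\ve^{-2}\kappa(s)^2\Big)\le C\cD,\label{key}\\
|A|\le C\ve^2\cD,\qquad\|\nabla\Phi\|_{L^2(\Omega_\ve\setminus A)}+\|\nabla s\|_{L^2(A)}+\|\nabla\Phi\|_1\le C\sqrt\cD.\label{dep}
\end{gather}
\end{lemma}

\begin{proof}
Where $\kappa(s)>0$ we have $s>K$, so $\psi>0$. Then $z_je^{-z_j\psi}\le z_j$ for either sign of $z_j$, and $\rho\le z\cdot n=\beta-\kappa(s)$. Where $\kappa(s)<0$ the inequalities are reversed. Thus $(\beta-\rho)\kappa(s)\ge\kappa(s)^2$ everywhere. The function $\kappa(s)=\beta-z\cdot n$ is admissible in \eqref{poisson}. Since $\Phi=\varphi-s$,
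\[
-\int\nabla\kappa(s)\cdot\nabla\Phi=\int\kappa'(s)|\nabla s|^2+\ve^{-2}\int(\beta-\rho)\kappa(s),
\]
which proves \eqref{sign}. By \eqref{rel},
\[
\sum_je^{z_j\psi}|g_j|^2=4|\nabla a|^2+I|\nabla\Phi|^2-2\nabla\kappa(s)\cdot\nabla\Phi .
\]
Integrating and using \eqref{sign} gives \eqref{key}. All the bounds in \eqref{dep} follow at once, except that on $\int_A|\nabla\Phi|$. For this we use $\|\nabla\varphi\|_2\le C/\ve$, which comes from Lemma \ref{lm:energy}:
\[
\int_A|\nabla\Phi|\le|A|^{1/2}\big(\|\nabla\varphi\|_2+\|\nabla s\|_{L^2(A)}\big)\le C\sqrt\cD.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:T}
Condition \eqref{T} holds in cases (a)--(d).
\end{lemma}

\begin{proof}
Case (a) is trivial. In case (d) all $z_j$ are positive by (H2), so $|c|\le Cz\cdot n$. Hence $|c|\le C|\kappa(s)|$ where $|c|$ is large, and the integral in \eqref{T} is $O(\ve)$ by \eqref{key}.

For (b) and (c) we first show that
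\begin{equation}\label{tri}
\int_\Omega w^2|u|\le C\|w\|_{L^2(\Omega)}\|w\|_{H^1(\Omega)}\,\ve\|\nabla u\|_2
\end{equation}
for all $w\in H^1(\Omega)$ if $d=2$, and for $w$ that are $\ve$-periodic in $x_3$ if $d=3$. For $d=2$ this follows from Ladyzhenskaya's inequality. For $d=3$ the same argument applies to the $x_3$-average $\bar w$, so it remains to treat $w'=w-\bar w$. Let $G$ be a cube of the $\ve$-lattice. Periodicity gives $\|w'\|_{L^2(G)}\le\ve^{1/2}\|w\|_{L^2(\Omega)}$. The Poincar\'e and Sobolev inequalities give
\[
\|w'\|_{L^4(G)}\le C\ve^{1/4}\|\nabla w\|_{L^2(G)},\qquad\|u\|_{L^4(G)}\le C\ve^{1/4}\|\nabla u\|_{L^2(G)} .
\]
Multiplying these three bounds and summing over $G$ proves \eqref{tri}.

Now let $w$ be the extension of $(|a|-M)^+$ given in (A1). As in \cite{BHN}, the entropy bound gives $\|w\|_{L^2}^2\le C/\ln M$. By \eqref{key}, $w$ is bounded in $L^2(0,T;H^1)$. Since $|a|\le2w$ on $\{|a|>2M\}$, the integral of $|a|^2|u|$ over this set is at most $C(\ln M)^{-1/2}$.
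\end{proof}

\section{Derivation of the macroscopic problem}
\subsection{Formal asymptotic expansions}

To see where \eqref{PB} and \eqref{cell} come from, expand the chemical potentials as
\[
\mu_j=\ln c_j+z_j\phi\sim\mu_j^0+\ve\mu_j^1(t,x,x/\ve).
\]
Bounded dissipation suggests that $\mu_j^0$ does not depend on $y$. It can then be written uniquely as $\ln n_j+z_j\Phi$ with $n\in\cN$. The leading order of the Poisson equation is \eqref{PB}. The next order of the transport equations and the leading order of the Stokes system give \eqref{cell}, with $w_j=\sqrt{n_j}\,\mu_j^1$. Averaging over $Y_f$ gives \eqref{macro}. This computation is only a motivation. The facts we need are the following.

\begin{lemma}\label{lm:cell}
\begin{itemize}
\item[(i)] For $n\in\cN$, problem \eqref{PB} has a unique bounded $H^1$ solution. It is smooth in $(y,n)$, and $|\Psi-\chi|\le\|\chi\|_\infty$.
\item[(ii)] The map $\bar C$ is injective on $\cN$.
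\item[(iii)] Problem \eqref{cell} has a solution, unique up to constants in $\pi$ and $w_j$. It is smooth in $(y,n)$ where all $n_j>0$. The matrix $\M(n)$ is symmetric and positive definite.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $s=\Psi-\chi$, problem \eqref{PB} is the homogeneous Neumann problem for $-\Delta s+B(y,n,s)=0$, where
\begin{equation}\label{B}
B(y,n,s)=\beta-\sum_jz_jn_je^{-z_j(\chi(y)+s)} .
\end{equation}
Since $n\ne0$, we have $\partial_sB>0$, which gives uniqueness. Since $z\cdot n=\beta$, the constants $\pm\|\chi\|_\infty$ are a supersolution and a subsolution. Smoothness follows from elliptic regularity and the implicit function theorem.

(ii) Suppose $\bar C(n)=\bar C(n')$. Then $n$ and $n'$ have the same zero components, which we discard. Put $c_j=n_je^{-z_j\Psi}$ and $c_j'=n_j'e^{-z_j\Psi'}$. By \eqref{PB},
\[
\int_{Y_f}\Big(\sum_j(c_j-c_j')\ln\frac{c_j}{c_j'}+|\nabla(\Psi-\Psi')|^2\Big)=\sum_j\ln\frac{n_j}{n_j'}\int_{Y_f}(c_j-c_j')=0 .
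\]
Hence $c=c'$ and $\Psi'-\Psi$ is a constant $k$, so $n_j'=n_je^{z_jk}$. The equality $z\cdot n=z\cdot n'$ forces $k=0$.

(iii) The terms coupling $U$ and $\nabla w_j$ are antisymmetric, so the Lax--Milgram lemma applies. Smoothness follows from the regularity theory of the Stokes and Neumann problems. Testing the problem for $\xi$ with the $w_j'$, and the problem for $\xi'$ with $U$, gives
\[
\xi'\cdot\M\xi=\int_{Y_f}\Big(\nabla U:\nabla U'+\sum_jD_jm_j(\xi_j+\nabla w_j)\cdot(\xi_j'+\nabla w_j')\Big).
\]
So $\M$ is symmetric. If $\xi\cdot\M\xi=0$, then $U=0$ and $\xi_j+\nabla w_j=0$, so that also $\xi_0+\nabla\pi=0$. Integrating against the fields $W_i$ of (A3) gives $\xi=0$.
\end{proof}

\subsection{Local equilibrium by the monotonicity method}

In the new unknowns the Poisson equation is monotone with respect to $s$, up to a small error. We apply Minty's argument to it at a fixed time.

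\begin{lemma}\label{lm:minty}
Fix a time at which $\cF^\ve\le C$ and Lemma \ref{lm:slow} holds for all $\ve$. Suppose that, along a sequence, $\cD^\ve\le\Lambda$ and $c^\ve\wto\bar c$ in $L^1(\Omega)$. Then $\bar c=\bar C(n)$ for a unique $n:\Omega\to\cN$, and
\[
\cT n^\ve\to n,\qquad\cT\psi^\ve\to\Psi(\cdot\,;n)\qquad\text{in }L^1(\Omega\times Y_f).
\]
\end{lemma}

\begin{proof}
Constants may depend on $\Lambda$. By \eqref{dep} and $\varphi=s+\Phi$, both $\|\nabla s^\ve\|_2$ and $\|\nabla\Phi^\ve\|_2$ are $O(1/\ve)$. Splitting $\Omega_\ve$ into $A^\ve$ and its complement, we get
\begin{equation}\label{cross}
\ve^2\int|\nabla\Phi^\ve|\,|\nabla s^\ve|\le C\ve .
\end{equation}
By \eqref{key} and (A2), along a subsequence $\cT n^\ve\to n(x)$ in $L^1$, and $z\cdot n=\beta$. We may also assume that $\cT s^\ve\wto s$ weakly-$*$ in $L^\infty$ and $\cT(\ve\nabla s^\ve)\wto\nabla_ys$ in $L^2$, where $s\in L^2(\Omega;H^1(Y_f))$ and $|s|\le K+1$.

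Let $\zeta(x,y)$ be smooth with $|\zeta|\le K+2$, and put $w=s^\ve-[\zeta]_\ve$. Write $B^\ve(\cdot)=B(x/\ve,n^\ve,\cdot)$, so that $\beta-\rho^\ve=B^\ve(s^\ve)$. By \eqref{cross} and \eqref{dep}, $\ve^2\int\nabla\Phi^\ve\cdot\nabla w=O(\ve)$. Hence \eqref{poisson} gives
\begin{multline*}
\ve^2\|\nabla w\|_2^2+\int\big(B^\ve(s^\ve)-B^\ve([\zeta]_\ve)\big)w\\
=-\int\Big(\ve^2\nabla[\zeta]_\ve\cdot\nabla w+B^\ve([\zeta]_\ve)\,w\Big)+O(\ve).
\end{multline*}
For $|s|\le K+2$ we have $\partial_sB^\ve\ge C^{-1}I^\ve$. So the left-hand side is at least $C^{-1}\|w\|_2^2-C|A^\ve|$, and $|A^\ve|\to0$. On the right-hand side each product has one strongly convergent factor. Therefore
\begin{multline}\label{minty}
C^{-1}\limsup_{\ve\to0}\|\cT s^\ve-\zeta\|_{L^2(\Omega\times Y_f)}^2\\
\le\int_\Omega\int_{Y_f}\Big(\nabla_y\zeta\cdot\nabla_y(\zeta-s)+B(y,n,\zeta)(\zeta-s)\Big).
\end{multline}
By density and dominated convergence, \eqref{minty} holds for all $\zeta\in L^2(\Omega;H^1(Y_f))$ with $|\zeta|\le K+2$.

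The choice $\zeta=s$ gives the strong convergence of $\cT s^\ve$. Next take $\zeta=s+\delta\zeta'$ with $\zeta'$ smooth, divide by $\delta$, and let $\delta\to0$ from both sides. This shows that $\chi+s(x,\cdot)$ solves \eqref{PB} for a.e.\ $x$. Thus $\cT c_j^\ve\to n_je^{-z_j\Psi}$ in $L^1$, and $\bar c=\bar C(n)$. By Lemma \ref{lm:cell}(ii), $n$ does not depend on the subsequence, so the whole sequence converges.
\end{proof}

\subsection{Passage to the limit}

We now prove Theorem \ref{th:1}. Its first assertion is Lemma \ref{lm:T}. Assume \eqref{T}. We pass to subsequences without relabelling.

\medskip\noindent\emph{Step 1: strong convergence.}
Let $\tau_\ve(M)$ be the integral in \eqref{T}. By Lemma \ref{lm:energy},
\[
\int_{t_1}^{t_2}\|J_j^\ve\|_1\,dt\le C(1+M)|t_2-t_1|^{1/2}+\tau_\ve(M).
\]
So $t\mapsto\int c_j^\ve(t)\zeta$ is asymptotically equicontinuous for every smooth $\zeta(x)$. The entropy bound holds at all times, by weak continuity. The Arzel\`a--Ascoli and Dunford--Pettis theorems give $c^\ve(t)\wto\bar c(t)$ in $L^1(\Omega)$ for every $t$, with $\bar c$ weakly continuous and $\bar c(0)=\bar c_\ini$.

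By Fatou's lemma, $\liminf_\ve\cD^\ve(t)<\infty$ for a.e.\ $t$. Lemma \ref{lm:minty} then gives $\bar c(t)=\bar C(n(t))$. The function $n$ is measurable, because $\bar C$ is continuous and injective on a $\sigma$-compact set. Put
\[
e_\ve(t)=\|\cT n^\ve(t)-n(t)\|_{L^1}+\|\cT\psi^\ve(t)-\Psi(\cdot\,;n(t))\|_{L^1}\le C .
\]
For each $\Lambda$, Lemma \ref{lm:minty} shows that $e_\ve1_{\{\cD^\ve\le\Lambda\}}\to0$ for a.e.\ $t$. Since $|\{t:\cD^\ve(t)>\Lambda\}|\le C/\Lambda$, we get $e_\ve\to0$ in $L^1(0,T)$. This proves (i) and (iv). It also shows that $\cT a_j^\ve\to a_j:=\sqrt{n_j}$ in $L^2(Q\times Y_f)$.

\medskip\noindent\emph{Step 2: the slow gradients.}
By \eqref{key} and (A2), $a_j\in L^2(0,T;H^1(\Omega))$ and $\cT\nabla a_j^\ve\wto\nabla a_j+\nabla_ya_j^1$ in $L^2$.

The potential needs more care, since $\nabla\Phi^\ve$ is bounded in $L^2$ only outside $A^\ve$. We now regard $A^\ve$ as a subset of $Q_\ve$, of measure $O(\ve^2)$. Let $\eta$ be a smooth cutoff with $\eta=0$ on $[0,i_0/2]$ and $\eta=1$ on $[i_0,\infty)$. Let $T_L$ be the truncation at height $L=\ve^{-1/2}$, and put $\Phi_*^\ve=\eta(I^\ve)\,T_L(\Phi^\ve)$. Then
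\[
\nabla\Phi_*^\ve=\eta(I^\ve)1_{\{|\Phi^\ve|<L\}}\nabla\Phi^\ve+T_L(\Phi^\ve)\nabla\eta(I^\ve).
\]
The first term is bounded in $L^2(Q_\ve)$ by \eqref{key}. The second is at most $CL|\nabla a^\ve|1_{A^\ve}$, so its $L^{4/3}$-norm is at most $CL|A^\ve|^{1/4}\le C$. By \eqref{dep} and (A1), $\Phi^\ve$ is bounded in $L^2(0,T;W^{1,1})$ and in $L^{3/2}(Q_\ve)$. Hence $\Phi_*^\ve$ is bounded in $L^{4/3}(0,T;W^{1,4/3})$, and
\[
\cT\Phi_*^\ve\wto\Phi(t,x),\qquad\cT\nabla\Phi_*^\ve\wto F:=\nabla\Phi+\nabla_y\Phi^1\qquad\text{in }L^{4/3}.
\]

Put $F^\ve=(1-1_{A^\ve})\nabla\Phi^\ve$, which is bounded in $L^2(Q_\ve)$. Outside the set $A^\ve\cup\{|\Phi^\ve|\ge L\}$, whose measure tends to zero, we have $\Phi_*^\ve=\Phi^\ve$ and $\nabla\Phi_*^\ve=F^\ve$. Therefore $\cT\Phi^\ve\wto\Phi$ in $L^1$, which proves (ii), and $\cT F^\ve\wto F$ in $L^2$.

The functions $a_j^\ve\nabla\Phi^\ve$ are bounded in $L^2$ and equal $a_j^\ve F^\ve$ outside $A^\ve$. So their unfoldings converge weakly in $L^2$ to $a_jF$. Since $\partial_i\Phi=\int_{Y_f}F\cdot W_i\,dy$ by (A3), both $\nabla\Phi$ and $a_j\nabla\Phi$ belong to $L^2(Q)$. The mean of $\Phi$ is bounded, because $\int\phi^\ve=0$.

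Put $w_j=2a_j^1+z_ja_j\Phi^1$, and let $\xi_j$ be as in \eqref{macro}. From \eqref{rel} and Step 1 we obtain
\begin{equation}\label{force}
\cT\Big(\sqrt{c_j^\ve}\,\big(g_j^\ve-z_j\sqrt{c_j^\ve}\,E\big)\Big)\wto a_jm_j(\xi_j+\nabla_yw_j)\quad\text{in }L^1 .
\end{equation}

\medskip\noindent\emph{Step 3: the ionic fluxes.}
We have $\cT u^\ve\wto U$ and $\cT(\ve\nabla u^\ve)\wto\nabla_yU$ in $L^2$, with $U=0$ on $\Gamma$. Testing $\dv u^\ve=0$ with $\ve[\zeta]_\ve$ and with $\zeta(t,x)$ gives $\dv_yU=0$ and $\dv_x\int_{Y_f}U\,dy=0$.

For fixed $M$, the product $\cT(\min(c_j^\ve,M)u^\ve)$ converges weakly to $\min(n_jm_j,M)U$. The remainder is at most $\tau_\ve(M)$ in $L^1$. By weak lower semicontinuity, the $L^1$-norm of $(n_jm_j-M)^+U$ is at most $\limsup_\ve\tau_\ve(M)$. Using \eqref{T} and \eqref{force}, we conclude that
\[
\cT J_j^\ve\wto a_jX_j\quad\text{in }L^1,\qquad X_j=m_j\big(a_jU-D_j(\xi_j+\nabla_yw_j)\big).
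\]
Test the transport equation with $\ve[\zeta]_\ve$. In the limit, $a_j\int_{Y_f}X_j\cdot\nabla_y\zeta\,dy=0$ for a.e.\ $(t,x)$ and all $\zeta\in H^1(Y_f)$. This is the second line of \eqref{cell} wherever $a_j>0$. Where $a_j=0$, the function $w_j$ enters neither \eqref{force} nor $a_jX_j$, so we redefine it there to solve that line. Test functions $\zeta(t,x)$ give
\[
\partial_t\bar c_j+\dv\int_{Y_f}a_jX_j\,dy=0 .
\]

\medskip\noindent\emph{Step 4: the Stokes system.}
Put $\mathfrak f=f-\sum a_jm_j(\xi_j+\nabla_yw_j)$, which lies in $L^1(Q;L^2(Y_f))$. For $b\in C_c^\infty(\cO)^d$ define
\[
\ell_{t,x}(b)=\int_\cO(\mathfrak f\cdot b-\nabla_yU:\nabla b)\,dy .
\]
If $\dv b=0$ and $\zeta(t,x)$ is smooth, the field $\sum_{k\in\Z^d}\zeta(t,\ve k)\,b(x/\ve-k)$ is admissible in \eqref{stokes}. Its unfolding, and that of its gradient times $\ve$, converge uniformly. By \eqref{force}, $\int_Q\zeta\,\ell_{t,x}(b)=0$.

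By separability and de Rham's theorem, for a.e.\ $(t,x)$ we have $\mathfrak f+\Delta_yU=\nabla_y\Pi$ in $\cO$. The gradient of $\Pi$ is periodic and $\cO$ is connected. Hence $\Pi=\mathsf p(t,x)\cdot y+\pi$ with $\pi$ periodic. For the fields $b_i$ of (A3) we find $\mathsf p_i=\ell_{t,x}(b_i)\in L^1(Q)$.

Now let $\zeta(t,x)$ be a smooth solenoidal vector field. Let $\zeta_{i,k}(t)$ be the mean of $\zeta_i$ over the face shared by the $\ve$-cubes with indices $k$ and $k+e_i$. Then $\sum_i(\zeta_{i,k}-\zeta_{i,k-e_i})=0$, so by (A3) the field $\sum_{i,k}\zeta_{i,k}\,b_i(x/\ve-k)$ is solenoidal. Using it in \eqref{stokes} gives $\int_Q\zeta\cdot\mathsf p=0$. Thus $\mathsf p=\nabla p$ with $p\in L^1(0,T;W^{1,1}(\Omega))$.

We have shown that $(U,\pi,w_j)$ solves \eqref{cell} with $\xi_0=\nabla p-f$. Hence $\int_{Y_f}U\,dy=\bar u$ and $\int_{Y_f}a_jX_j\,dy=\bar J_j$. This gives \eqref{macro} and (iii), and completes the proof of Theorem \ref{th:1}.\qed

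\section{Smooth solutions of the limit problem}
\subsection{Local existence}

\begin{lemma}\label{lm:local}
Let $E,f$ be smooth, and let $n_\ini:\Omega\to\cN$ be smooth with positive components. Then \eqref{macro} has a smooth positive solution with $n(0)=n_\ini$ on some interval $[0,T_*]$.
\end{lemma}

\begin{proof}
The relation $\mu_j=\ln n_j+z_j\Phi$ is a diffeomorphism between pairs $(n,\Phi)$ with positive $n\in\cN$ and points $\mu\in\R^N$. The vector $n$ depends only on the projection $q'$ of $\mu$ onto $z^\perp$. Let $\dot\mu,\ddot\mu$ be two variations of $\mu$, and $\dot\phi,\ddot\phi$ the corresponding variations of $\Phi+\Psi$. Differentiating \eqref{PB} gives
\[
\ddot\mu\cdot\frac{\partial\bar C}{\partial\mu}\,\dot\mu=\int_{Y_f}\Big(\sum_jn_jm_j(\dot\mu_j-z_j\dot\phi)(\ddot\mu_j-z_j\ddot\phi)+\nabla\dot\phi\cdot\nabla\ddot\phi\Big).
\]
This form is symmetric, and positive definite on $z^\perp$. Put $q''=(z\cdot\mu/|z|,\,p)$ and $q=(q',q'')$. Then \eqref{macro} becomes
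\[
\begin{pmatrix}\mathsf A(q')\partial_tq'\\0\end{pmatrix}=\dv\big(\mathsf L(q')\nabla q+\mathsf F(t,x,q')\big),
\]
with smooth coefficients and symmetric positive definite $\mathsf A$ and $\mathsf L$.

The usual energy method applies to this system. Fix $k\ge4$, and freeze the coefficients at a function $\tilde q'$ that is bounded in $H^k$, with $\partial_t\tilde q'$ bounded in $H^{k-2}$. The second equation determines $q''$, with mean zero and $\|q''\|_{H^k}\le C(1+\|q'\|_{H^k})$. Eliminating it leaves a coercive linear evolution problem for $q'$. Applying $\partial^\alpha$ and testing with $\partial^\alpha q$ gives
\[
\frac d{dt}\sum_{|\alpha|\le k}\int_\Omega\mathsf A\,\partial^\alpha q'\cdot\partial^\alpha q'+C^{-1}\|\nabla q\|_{H^k}^2\le C\big(1+\|q'\|_{H^k}^2\big).
\]
For small $T_*$, the map $\tilde q'\mapsto q'$ therefore preserves a ball in the above norms, and it is a contraction in $C([0,T_*];L^2)$. The same estimate for larger $k$, with Moser's inequalities, gives smoothness on $[0,T_*]$.
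\end{proof}

\subsection{Error estimate}

We prove Theorem \ref{th:2}. The letters $n,\Phi,a,s,\psi$ again denote the variables \eqref{change} of the microscopic solution.

\medskip\noindent\emph{Step 1: an approximate solution.}
Let $(U,\pi,w_j,X_j)$ solve \eqref{cell} for $(n^0,\Phi^0,p^0)$, with $\pi$ and $w_j$ of mean zero. Put $\mu_j^1=w_j/\sqrt{n_j^0}$ and
\begin{gather*}
\hat c_j=[c_j^0e^{\ve\mu_j^1}]_\ve,\qquad\hat\phi=[\phi^0]_\ve,\\
\hat\mu_j=\ln\hat c_j+z_j\hat\phi=\ln n_j^0+z_j\Phi^0+\ve[\mu_j^1]_\ve .
\end{gather*}
By (A4) there is a solenoidal $\hat u(t)\in H^1_0(\Omega_\ve)^d$ with
\[
\|\hat u-[U]_\ve\|_\infty+\ve\|\nabla(\hat u-[U]_\ve)\|_2\le C\ve .
\]
The fields $h_j=\nabla\hat\mu_j-z_jE$ and $V_j=\hat u-D_jh_j$ are bounded. We claim that, for $\lambda\in W^{1,1}(\Omega_\ve)$ and solenoidal $v\in H^1_0(\Omega_\ve)^d$,
\begin{align}
\Big|\int\big(\hat c_jV_j\cdot\nabla\lambda-\partial_t\hat c_j\,\lambda\big)\Big|&\le C\ve\|\lambda\|_{W^{1,1}},\label{r1}\\
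\Big|\int\Big(\big(f-\sum_j\hat c_jh_j\big)\cdot v-\ve^2\nabla\hat u:\nabla v\Big)\Big|&\le C\ve^2\|\nabla v\|_2,\label{r2}\\
\Big|\int\big(z\cdot\partial_t\hat c\;\lambda-\ve^2\nabla\partial_t\hat\phi\cdot\nabla\lambda\big)\Big|&\le C\ve\big(\|\lambda\|_1+\ve\|\nabla\lambda\|_1\big).\label{r3}
\end{align}

For \eqref{r1}, note that $\hat c_jV_j=[J_j^0]_\ve+O(\ve)$, where $J_j^0=\sqrt{n_j^0}\,X_j$ is solenoidal in $y$ and tangent to $\Gamma$. By \eqref{macro}, the function $\partial_tc_j^0+\dv_xJ_j^0$ has mean zero over $Y_f$. It therefore equals $\dv_yG$ for a smooth $G$ tangent to $\Gamma$. Two integrations by parts give \eqref{r1}.

Estimate \eqref{r2} follows from the first line of \eqref{cell}, which gives
\[
-\ve^2\Delta[U]_\ve+\nabla(p^0+\ve[\pi]_\ve)=f-\sum_j\hat c_jh_j+O(\ve).
\]
For \eqref{r3}, use $\ve\nabla\partial_t\hat\phi=[\nabla_y\partial_t\phi^0]_\ve+O(\ve)$ and integrate by parts. By \eqref{PB}, $-\Delta_y\partial_t\phi^0=z\cdot\partial_tc^0$, with zero normal derivative on $\Gamma$.

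\medskip\noindent\emph{Step 2: the relative energy inequality.}
Let $\cE$ be defined as $\cR$, with $\hat c$ in place of $[c^0]_\ve$. Put $\theta=|\sqrt c-\sqrt{\hat c}|$. Since $x\ln x-x+1\ge(\sqrt x-1)^2$, we have $\|\theta\|_2^2\le\cE$. In the same way, $\|c-[c^0]_\ve\|_1^2\le C\cR$. Moreover,
\[
\cE-\cR=-\ve\sum_j\int\big(c_j-[c_j^0]_\ve\big)[\mu_j^1]_\ve+O(\ve^2).
\]
Hence $\cE\le2\cR+C\ve^2$ and $\cR\le2\cE+C\ve^2$, so it suffices to estimate $\cE$.

The Poisson equation, tested with $\hat\phi$, gives
\[
\cE=\cF-\int c\cdot\hat\mu+\sum_j\int(\hat c_j-1)+\frac{\ve^2}2\|\nabla\hat\phi\|_2^2-\ve\int_{\Gamma_\ve}[\sigma]_\ve\,\hat\phi .
\]
In particular $\cE\le C$. Put $\tilde\phi=\phi-\hat\phi$, $v=u-\hat u$, $\gamma_j=g_j-\sqrt{c_j}\,\nabla\hat\mu_j$, and
\[
\widetilde\cD=\sum_jD_j\|\gamma_j\|_2^2+\ve^2\|\nabla v\|_2^2 .
\]
Use \eqref{energy}, the transport equations tested with $\hat\mu_j$, and the Poisson equation tested with $\partial_t\hat\phi$. They show that $\cE(t)-\cE(0)$ is at most the integral over $(0,t)$ of
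\begin{multline*}
-\sum_jD_j\int\gamma_j\cdot(\gamma_j+\sqrt{c_j}\,h_j)-\ve^2\|\nabla u\|_2^2+\int\Big(f-\sum_jc_jh_j\Big)\cdot u\\
-\sum_j\int\partial_t\hat c_j\Big(\frac{c_j}{\hat c_j}-1\Big)-\ve^2\int\nabla\partial_t\hat\phi\cdot\nabla\tilde\phi .
\end{multline*}
Inserting \eqref{stokes} tested with $\hat u$, we arrive at
\begin{equation}\label{REI}
\cE(t)+\int_0^t\widetilde\cD\le\cE(0)+\int_0^t(T_1+T_2+T_3+T_4).
\end{equation}
Here $T_2$ is the integral in \eqref{r2}, $T_3$ is the integral in \eqref{r3} with $\lambda=\tilde\phi$, and
\begin{align*}
T_1&=\sum_j\int\Big(\sqrt{c_j}\,\gamma_j\cdot V_j-\partial_t\hat c_j\big(c_j/\hat c_j-1+z_j\tilde\phi\big)\Big),\\
T_4&=-\sum_j\int(c_j-\hat c_j)\,h_j\cdot v .
\end{align*}

\medskip\noindent\emph{Step 3: relative slow variables.}
Apply \eqref{change} to $(\hat c,\hat\phi)$, and mark the results with hats. By Lemma \ref{lm:cell}(i) and the Lipschitz continuity of $S$,
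\[
\hat s=[\Psi(\cdot\,;n^0)-\chi]_\ve+O(\ve),\qquad|\hat s|\le K-\tfrac12,\qquad|\nabla\hat s|\le C/\ve .
\]
Hence $z\cdot\hat n=\beta$. Multiply the identity $\nabla\ln\hat n_j+z_j\nabla\hat\Phi=\nabla\hat\mu_j$ by $z_j\hat n_j$ and sum over $j$. This shows that $\nabla\hat\Phi$, and then $\nabla\hat n$, are bounded.

Put $r_j=a_j/\hat a_j$, $\tilde\psi=\psi-\hat\psi$ and $\tilde\Phi=\Phi-\hat\Phi$. The sum $T_1+T_3$ is unchanged when a constant is added to $\phi$, so we may assume $\int\tilde\Phi=0$. Write $|r-1|$ for the norm of $(r_j-1)_j$. The maps in \eqref{change} are Lipschitz in $\sqrt c$, and $\tilde\psi$ is bounded. Therefore
\begin{equation}\label{lip}
|r-1|+(1+|r|)\,|\tilde\psi|\le C\theta .
\end{equation}
In particular $|A|\le|\{|s|>K\}|\le C\cE$. Define
\[
\cQ=\int\Big(|\nabla r|^2+I|\nabla\tilde\Phi|^2+\kappa'(s)|\nabla s|^2+\ve^{-2}\kappa(s)^2\Big),
\]
which is finite for a.e.\ $t$. We also have $|A|\le C\ve^2\cQ$. Since $\nabla\tilde\Phi=\nabla\tilde\phi-\nabla s+\nabla\hat s$,
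\[
\int_A|\nabla\tilde\Phi|\le|A|^{1/2}\big(\|\nabla\tilde\phi\|_2+\|\nabla s\|_{L^2(A)}\big)+C|A|/\ve\le C\sqrt{\cE\cQ}.
\]
On $A$ both $\theta$ and $r$ are bounded, and outside $A$ we have $1+|r|\le C\sqrt I$. Thus
\begin{equation}\label{star}
\int\theta(1+|r|)\,|\nabla\tilde\Phi|\le C\sqrt{\cE\cQ},\qquad\|\tilde\Phi\|_{W^{1,1}}\le C\sqrt\cQ .
\end{equation}

By \eqref{rel}, $e^{z_j\psi/2}\gamma_j=\hat a_j(2\nabla r_j+z_jr_j\nabla\tilde\Phi)$. Using $z\cdot\hat n=\beta$, we obtain
\begin{multline*}
\sum_je^{z_j\psi}|\gamma_j|^2=4\sum_j\hat n_j|\nabla r_j|^2+I|\nabla\tilde\Phi|^2-2\nabla\kappa(s)\cdot\nabla\Phi\\
+2\kappa'(s)\nabla s\cdot\nabla\hat\Phi-2\sum_jz_j(r_j^2-1)\nabla\hat n_j\cdot\nabla\tilde\Phi .
\end{multline*}
By \eqref{sign}, the integral of the first three terms on the right is at least $C^{-1}\cQ$. By \eqref{kappa}, $\int\kappa'(s)\le C(\cE+\ve^2\cQ)$, so the fourth term contributes at most $C(\sqrt{\cE\cQ}+\ve\cQ)$ in absolute value. The fifth is bounded by \eqref{lip} and \eqref{star}. For small $\ve$ we conclude that
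\begin{equation}\label{relkey}
\cQ\le C(\widetilde\cD+\cE).
\end{equation}

\medskip\noindent\emph{Step 4: the remainders.}
Put $\lambda_j=r_j^2-1+z_j\tilde\Phi$. Then $\|\lambda_j\|_{W^{1,1}}\le C(\sqrt\cE+\sqrt\cQ)$. Since $c_j/\hat c_j=r_j^2e^{-z_j\tilde\psi}$, we have the identities
\begin{align*}
\sqrt{c_j}\,\gamma_j-\hat c_j\nabla\lambda_j&=2\hat c_j(e^{-z_j\tilde\psi}-1)\,r_j\nabla r_j+z_j(c_j-\hat c_j)\nabla\tilde\Phi,\\
c_j/\hat c_j-1+z_j\tilde\phi-\lambda_j&=(r_j^2-1)(e^{-z_j\tilde\psi}-1)+\big(e^{-z_j\tilde\psi}-1+z_j\tilde\psi\big).
\end{align*}
By \eqref{lip}, the first expression is at most $C\theta\big(|\nabla r|+(1+|r|)|\nabla\tilde\Phi|\big)$ in modulus, and the second at most $C\theta^2$. Using \eqref{r1} with $\lambda=\lambda_j$ and \eqref{star}, we get
\[
|T_1|\le C\big(\cE+\sqrt{\cE\cQ}\big)+C\ve\big(\sqrt\cE+\sqrt\cQ\big).
\]
Since $\tilde\phi=\tilde\psi+\tilde\Phi$, estimates \eqref{r2} and \eqref{r3} give
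\[
|T_2|+|T_3|\le C\ve\big(\widetilde\cD^{1/2}+\sqrt\cE+\sqrt\cQ\big).
\]

For $T_4$ we use $|c-\hat c|\le C(\theta+|r-1|^2)$. By (A1) and interpolation between $L^2$ and $L^6$,
\[
\|r-1\|_3^2\le C\sqrt\cE\,(\cE+\cQ)^{1/2},\qquad\|v\|_3\le C\|v\|_2^{1/2}\|\nabla v\|_2^{1/2}\le C(\widetilde\cD/\ve)^{1/2}.
\]
Hence $|T_4|\le C(\cE\widetilde\cD)^{1/2}+C\sqrt{\cE/\ve}\,(\cE+\cQ)^{1/2}\widetilde\cD^{1/2}$. Combining these bounds with \eqref{relkey} and Young's inequality yields
\begin{equation}\label{final}
\sum_{i=1}^4T_i\le\tfrac14\widetilde\cD+C(\cE+\ve^2)+C_*\sqrt{\cE/\ve}\,(\cE+\widetilde\cD).
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
The function $Z(t)=\cE(0)+\int_0^t\big(\sum_iT_i-\frac12\widetilde\cD\big)$ is absolutely continuous. By \eqref{REI},
\[
\cE(t)+\tfrac12\int_0^t\widetilde\cD\le Z(t)\quad\text{for a.e. }t .
\]
As long as $Z\le\ve/(4C_*)^2$, \eqref{final} gives $Z'\le C(Z+\ve^2)$, and hence $Z(t)\le e^{CT}(\cE(0)+\ve^2)$. If $\delta_0$ and $\ve$ are small, this bound is strictly below $\ve/(4C_*)^2$. By continuity it then holds on all of $[0,T]$. Finally, $\|u-[U]_\ve\|_2^2\le C(\widetilde\cD+\ve^2)$. Without flow, $T_4$ and the last term of \eqref{final} are absent, so no smallness is needed. Theorem \ref{th:2} is proved.\qed

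\appendix
\section{Tools for perforated domains}

\noindent\emph{(A1) Extension.} For $1\le q<\infty$ there are extension operators from $\Omega_\ve$ to $\Omega$ that are bounded in $L^q$ and in $W^{1,q}$, uniformly in $\ve$. This is the theorem of \cite{ACDP}, applied on a large cube and combined with a periodic partition of unity. The same theorem gives the Sobolev and Poincar\'e--Wirtinger inequalities on $\Omega_\ve$ with uniform constants. Averaging over translations by $\ve e_3$ makes the extension preserve $\ve$-periodicity in $x_3$. For $u\in H^1_0(\Omega_\ve)$, the Poincar\'e inequality in each cell gives $\|u\|_2\le C\ve\|\nabla u\|_2$.

\medskip\noindent\emph{(A2) Unfolding.} Identify $Y_f$ with $\cO\cap[0,1)^d$. Then $\cT$ is an isometry from $L^q(\Omega_\ve)$ into $L^q(\Omega\times Y_f)$, and it commutes with products. The compactness theorems of \cite{Al92,CDG}, applied to the extensions, give the following along subsequences.
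\begin{itemize}
\item If $w^\ve$ is bounded in $H^1(\Omega_\ve)$, then $\cT w^\ve\to w(x)$ strongly in $L^2$.
\item If $w^\ve$ is bounded in $L^q(0,T;W^{1,q}(\Omega_\ve))$ with $1<q<\infty$, then $\cT w^\ve\wto w$ and $\cT\nabla w^\ve\wto\nabla w+\nabla_yw^1$ in $L^q$. Here $w\in L^q(0,T;W^{1,q}(\Omega))$ and $w^1\in L^q(Q;W^{1,q}(Y_f))$.
\item If $w^\ve$ and $\ve\nabla w^\ve$ are bounded in $L^2$, then $\cT w^\ve\wto w$ and $\cT(\ve\nabla w^\ve)\wto\nabla_yw$, where $w$ is $H^1$ and periodic in $y$. This holds with or without the time variable.
\end{itemize}

\noindent\emph{(A3) Solenoidal fields with given mean.} Fix $\omega\in C_c^\infty(\cO)$ with integral one. Since $\cO$ is connected, there are $b_i\in C_c^\infty(\cO)^d$ with $\dv b_i=\omega-\omega(\cdot-e_i)$; see \cite[Section III.3]{Galdi}. Then $\int_\cO b_i=-\int_\cO y\dv b_i=e_i$. So $W_i=\sum_kb_i(\cdot-k)$ is periodic, solenoidal and zero near $\Gamma$, and $\int_{Y_f}W_i=e_i$.

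\medskip\noindent\emph{(A4) The field $\hat u$.} Put $U_0=U$. Choose successively smooth fields $U_{k+1}(t,x,y)$ that vanish on $\Gamma$ and satisfy
\[
\dv_yU_{k+1}=-\dv_xU_k,\qquad\int_{Y_f}U_{k+1}\,dy=0 .
\]
The solvability condition holds for $k=0$ because $\dv\bar u=0$, and for $k\ge1$ because $U_k$ has mean zero. The mean of $U_{k+1}$ is removed by subtracting a combination of the $W_i$. The field $\sum_{k=0}^{d+1}\ve^k[U_k]_\ve$ vanishes on $\Gamma_\ve$. Its divergence $h$ has mean zero and satisfies $\|h\|_\infty\le C\ve^{d+1}$.

Let $O_1\subset\cO$ be a bounded Lipschitz domain containing $\cO\cap(-1,2)^d$. The $\ve^{-d}$ sets $\ve(k+O_1)$ cover $\Omega_\ve$ with bounded overlap, and neighbouring sets intersect. Moving mass along a spanning tree of the lattice, write $h=\sum_kh_k$, where $h_k$ is supported in $\ve(k+O_1)$, has mean zero, and satisfies $\|h_k\|_\infty\le C\ve^{-d}\|h\|_\infty$. Bogovskii's theorem \cite[Section III.3]{Galdi}, applied in each set, gives $b\in W_0^{1,4}(\Omega_\ve)^d$ with $\dv b=h$ and $\|b\|_{W^{1,4}}\le C\ve$. Since $W^{1,4}(\Omega)\subset L^\infty(\Omega)$, the field
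\[
\hat u=\sum_{k=0}^{d+1}\ve^k[U_k]_\ve-b
\]
has the required properties.

\end{document}
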